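\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The structure of periodic balanced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graham and Hubert described the aperiodic balanced words. We prove a
structure theorem for the periodic ones, with no hypothesis on the period or
on the letter frequencies. Every periodic balanced word over $k$ letters can
be refined, by splitting its letters, into a balanced word over at most
$(6k)^{13}$ letters that is either a shuffle of two constant gap words or the
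result of erasing letters from one constant gap word. If the sequence of gaps
of every letter has least period greater than $(6k)^7$, then the word is itself
such a shuffle. We also show that both families are needed, and that $(6k)^7$
cannot be replaced by $\sqrt{k}-2$.
\end{abstract}

\section{Introduction}

A word is \emph{balanced} if no letter occurs at least two more times in one
factor than in another factor of the same length; see \cite{Vui03} for a
survey. Graham \cite{Gra73} and Hubert \cite{Hub00} showed that the recurrent
aperiodic balanced words are obtained by shuffling two constant gap words along
a Sturmian word. Rampersad, Shallit, and Vandomme \cite{RSV19} based their study
of critical exponents on this description, and so does the later work on that
problem \cite{DDP21,DOP22,DOPS21}.

No such description has been available for periodic balanced words, or
equivalently, for partitions of $\Z$ into rational Beatty sequences. The
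Graham--Hubert description does not carry over, as Fraenkel's word
$(abacaba)^\omega$ shows \cite{Fra73}. Most work has dealt with pairwise
distinct letter frequencies. There Fraenkel's conjecture says that for $k\ge3$
letters the frequencies are $2^i/(2^k-1)$, $0\le i<k$; it was recently proved
by Tan and Zhang \cite{TZ26}. The general case arises in the work of Altman,
Gaujal, and Hordijk \cite{AGH00} on routing. Brauner, Crama, Delaporte, Jost,
and Libralesso \cite{BCDJL19} determined the frequency vectors for four letters
and gave tentative lists for five and six. They observed that erasing a letter
from a constant gap word gives a balanced word, which accounts for some but not
all of their examples. They also conjectured that every balanced word not of
the Graham--Hubert form has period at most $2^k-1$.

In this paper we show that shuffling and erasing account for \emph{all}
periodic balanced words, once the letters are split into polynomially many new
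letters (Theorem~\ref{thm:main}). The content of the theorem is the bound on
the number of letters. Any periodic word becomes a constant gap word if each
position in a period receives its own letter, but the period of a balanced word
is not bounded in terms of $k$, and it is exponential in $k$ for Fraenkel's
words. We also obtain an effective Graham--Hubert theorem, in which
irrationality of the mean gaps is replaced by a polynomial lower bound on their
denominators (Theorem~\ref{thm:gap}). The proofs are elementary and use no
computation.

\section{Preliminaries}

Periodic words are indexed by $\Z$. We write $\|t\|$ for the distance from $t$
to the nearest integer.

\begin{definition}
A \emph{progression} is a set $Z=\theta+g\Z\subset\R$, where $\theta$ is real
and the \emph{step} $g$ is a positive rational. The \emph{cell} of a point $z$
is $\fl z$, and its \emph{phase} is $z \bmod 1$. If $g\ge1$, then
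$\fl Z=\{\fl z: z\in Z\}$ is a \emph{Beatty set}.
\end{definition}

Let $g=q/d$ in lowest terms. The points of $Z$ run periodically through $d$
equally spaced phases. Hence, for every arc $J$ of $\R/\Z$,
\begin{equation}\label{eq:arc}
\bigl|\,(\text{proportion of the points of $Z$ with phase in $J$})-|J|\,\bigr|\le 1/d .
\end{equation}
The Beatty set $\fl Z$ has least period $q$. The sequence of gaps between its
successive elements has least period $d$, which we call the \emph{gap period}.
A small increase of $\theta$ does not change $\fl Z$, so we may take $\theta$
irrational. Using ceilings instead of floors gives the same class of sets.

\begin{theorem}[\cite{MH40}; see \cite{BS02}]\label{thm:MH}
A periodic word is balanced if and only if the positions of each of its letters
form a Beatty set.
\end{theorem}

Let $L=\theta+\lambda^{-1}\Z$ be a progression with $\theta$ irrational. We give
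the point $\theta+m/\lambda$ the \emph{index} $m$, and we put
\begin{equation}\label{eq:c}
c(n)=\fl{\lambda(n-\theta)} .
\end{equation}
The points of $L$ in cell $n$ are those with $c(n)<m\le c(n+1)$. If
$\lambda<1$, the \emph{complementary progression} is
\[
L^*=\{z\in\R: (1-\lambda)z+\lambda\theta\in\Z\},
\]
and we index its points by the integer $(1-\lambda)z+\lambda\theta$. We have
$\fl{(1-\lambda)n+\lambda\theta}=n-1-c(n)$. So every cell $n$ contains exactly
one point of $L\cup L^*$: either the point of $L$ with index $c(n)+1$, or the
point of $L^*$ with index $n-c(n)$.

\section{Shuffling, erasing, and refining}

A \emph{constant gap word} is a word in which the positions of each letter form
a residue class. We use three constructions.

\begin{definition}
Let $y$ and $y'$ be constant gap words over disjoint alphabets. A periodic word
over the union of these alphabets is a \emph{shuffle} of $y$ and $y'$ if its
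letters from the first alphabet spell $y$ and the others spell $y'$. It is a
\emph{Hubert word} if, in addition, the positions taken by $y$ form a Beatty set.
\end{definition}

\begin{definition}
Let $y$ be a constant gap word and let $\lambda\ge1$ be rational. Suppose that no
letter of $y$ occurs both inside and outside the Beatty set $\fl{\rho+\lambda\Z}$.
Erasing the letters outside this set gives the word $x_n=y_{\fl{\lambda n+\rho}}$,
which we call a \emph{Fraenkel word obtained from $y$}.
\end{definition}

For example, erasing $d$ from $(abacabad)^\omega$ gives $(abacaba)^\omega$. The
choice $\lambda=1$ gives $y$ itself. A letter that occupies $b+r\Z$ in $y$ and is
not erased occupies the positions $\lceil(b+rm-\rho)/\lambda\rceil$, $m\in\Z$, in
$x$. Thus Fraenkel words are balanced.

\begin{definition}
A \emph{refinement} of a periodic balanced word is obtained by replacing the
successive occurrences of each letter by a constant gap word, using disjoint
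alphabets for different letters.
\end{definition}

Refining amounts to cutting the progression of each letter into finitely many
progressions. So refinements are balanced; in particular, Hubert words are
balanced. The following are our main results.

\begin{theorem}\label{thm:main}
Let $x$ be a periodic balanced word over $k$ letters, and let $Q$ be the least
period of the set of positions of a most frequent letter. Then $x$ has a
refinement $x'$ over at most $(6k)^{13}$ letters such that one of the following
holds.
\begin{enumerate}
\item[(a)] $x'$ is a shuffle of two constant gap words. Outside at most $(6k)^6$
residue classes modulo $Q$, it agrees with a Hubert word built from the same two
words.
\item[(b)] $x'$ is a Fraenkel word obtained from a constant gap word over at most
$(6k)^{13}$ letters.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gap}
If, moreover, every letter of $x$ has gap period greater than $(6k)^7$, then
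{\rm(a)} holds with $x'=x$.
\end{theorem}

The balanced shuffles, which appear in (a), can be described exactly. Hubert
words are the case where all the numbers $b_i$ below are equal.

\begin{proposition}\label{prop:shuffle}
Consider a shuffle of $y$ and $y'$ in which the letters of $y$ have total
frequency $\lambda$. It is balanced if and only if there are real numbers $b_i$,
one for each letter, such that for all $m,n\in\Z$,
\[
y_m\text{ precedes }y'_n
\iff (1-\lambda)m-\lambda n<b_{y_m}
\iff (1-\lambda)m-\lambda n<b_{y'_n}.
\]
\end{proposition}

\begin{proof}
Up to an additive constant, the position of $y_m$ is $m+n$, where $n$ is least
such that $y_m$ precedes $y'_n$. So the first two conditions are equivalent
exactly when this position is $\fl{(m-b_{y_m})/\lambda}+1$. As $m$ runs through
the residue class of a letter $i$ of $y$, such a number $b_i$ exists if and only
if the positions of $i$ form a Beatty set. The same argument applies to the first
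and third conditions, with the positions
$\lceil(n+b_{y'_n})/(1-\lambda)\rceil$.
\end{proof}

\section{Aligning the letters}\label{sec:align}

Fix a periodic balanced word $x$ over $k\ge2$ letters. The letter $i$ occupies
$B_i=\fl{Z_i}$, where $Z_i=\theta_i+g_i\Z$, the number $\theta_i$ is irrational,
and $g_i=q_i/d_i$ in lowest terms. Every cell contains exactly one point of
exactly one $Z_i$. Let $a$ be a most frequent letter, and put
\[
T=g_a,\qquad \alpha=1/T,\qquad Q=q_a,\qquad P=d_a .
\]
Thus $1<T=Q/P\le k$. For $m\ge1$ let $L_m=\theta_a+(m\alpha)^{-1}\Z$; this
progression contains $Z_a$. Let $e_i$ be the order of $g_i$ in $\R/Q\Z$. We say
that $i$ is \emph{$\delta$-close} to a progression $L$ if $Z_i+\gamma\subseteq L$
for some $\gamma$ with $|\gamma|\le\delta$. We use the constants
\[
G=100k^2,\qquad K=4kG,\qquad H=kK,\qquad W=28kH=11200k^5,\qquad R=(6k)^6 .
\]
Note that $R\ge 4kW$ and $R\ge GK$. In this section we show that the letters with
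large $e_i$ lie very nearly on one progression or on two complementary ones.

\begin{proposition}\label{prop:align}
Suppose that $Q>R$. There is an integer $M\ge1$ such that $\lambda=M\alpha$
satisfies $\lambda\ne1$ and $\lambda\le1+W/Q$, and such that every letter $i$ with
$e_i>4W$ is $(W/e_i)$-close to $L_M$ or, if $\lambda<1$, to one of $L_M$ and
$L_M^*$.
\end{proposition}

We begin with some facts that do not need the hypothesis $Q>R$. For $i\ne j$, the
progression $Z_i+q_j\Z$ has step $\gcd(q_i,q_j)/d_i$. It misses the cells in
$B_j$, so this step exceeds $1$. In particular, $q_i\ge\gcd(q_i,Q)\ge P$ for
every $i$, and distinct points of $Z_i+Q\Z$ lie in distinct cells. Hence $B_i$
meets exactly $e_i$ residue classes modulo $Q$, and it meets each of them in a
single residue class modulo $\operatorname{lcm}(q_i,Q)$. Since
$e_i=Qd_i/\gcd(q_i,Q)$, we have
\begin{equation}\label{eq:e}
Q/g_i\le e_i\le Q,\qquad d_i\le e_i\le Td_i .
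\end{equation}
Suppose that $Z_i$ is translated by at most $\delta<1$. By \eqref{eq:arc}, the
proportion of its points that change cell is at most $\delta+1/d_i$, and so
\begin{equation}\label{eq:move}
\text{these points lie in at most $\delta e_i+T$ classes modulo $Q$.}
\end{equation}
For $i\neq j$ put $V_{ij}=\gcd(q_i,q_j)/(d_id_j)$. Then
\begin{equation}\label{eq:V}
V_{ij}\le g_j/d_i\le kg_j/e_i,\qquad V_{ai}=T/e_i .
\end{equation}

\begin{lemma}\label{lem:det}
Let $m_1,n_1,m_2,n_2$ be integers such that $(m_1\alpha+n_1)g_i$ and
$(m_2\alpha+n_2)g_i$ are integers. Then $e_i$ divides the determinant
$\Delta=m_1n_2-m_2n_1$.
\end{lemma}

\begin{proof}
Both $\Delta g_i$ and $\alpha\Delta g_i$ are integers. Since $\alpha=P/Q$ in lowest
terms, $\Delta g_i\in Q\Z$.
\end{proof}

The next lemma is a variant of Morikawa's criterion for two Beatty sets to be
disjoint (see \cite{Sim04}). We need control of the offsets $\theta_i$, so we give
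a direct proof by a standard lattice width argument.

\begin{lemma}\label{lem:pair}
Let $i\ne j$ and $V=V_{ij}\le1/4$. There are $s,t\in(0,1)$ with $sg_i\in\Z$ and
$tg_j\in\Z$ such that either $s=t$, or else
\[
s+t=1\quad\text{and}\quad \|s\theta_i+t\theta_j\|<Vst .
\]
\end{lemma}

\begin{proof}
Let $\Lambda\subset\R^2$ be generated by $(g_i,0)$, $(0,g_j)$, and $(1,1)$. Its
first coordinates form $d_i^{-1}\Z$, and it meets the second axis in
$g_j\Z+q_i\Z$. So $\Lambda$ is a lattice of covolume $V$. Since $B_i$ and $B_j$
are disjoint, the coset $(\theta_i,\theta_j)+\Lambda$ misses the square $[0,1]^2$.

By Minkowski's theorem, $\Lambda$ has a primitive vector $w=V(t,-s)$ with
$V|s|\le1/2$ and $V|t|\le1/2$. The form $\varphi(u,v)=su+tv$ maps $\Lambda$ onto
$\Z$, with kernel $\Z w$. In particular, $sg_i$, $tg_j$, and $s+t$ are integers.

Consider the rectangle given by $|u-\frac12|\le\frac12(1-V|t|)$ and
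$|v-\frac12|\le\frac12(1-V|s|)$. For each point $p$ in it, the segment from
$p-w/2$ to $p+w/2$ lies in the square. If $\varphi(p)$ belonged to
$s\theta_i+t\theta_j+\Z$, this segment would contain a point of the coset. So the
image of the rectangle under $\varphi$ misses $s\theta_i+t\theta_j+\Z$. This image
is a closed interval with centre $(s+t)/2$ and length
\[
\ell=|s|(1-V|t|)+|t|(1-V|s|)\ge(|s|+|t|)/2 .
\]
Thus $\ell<1$ and $|s|+|t|<2$. Replacing $w$ by $-w$ if necessary, we have
$s+t\in\{0,1\}$. If $s+t=0$, then $|s|$ and $|t|$ are the required numbers.
Suppose that $s+t=1$. If $s\le0$, then $\ell=1+2|s|(1-Vt)\ge1$, which is false. So
$s>0$, and likewise $t>0$. The interval is then $[Vst,1-Vst]$, which gives the
stated inequality.
\end{proof}

For the rest of this section we assume that $Q>R$. Call a letter $i$
\emph{frequent} if $g_i\le G$, and \emph{wide} if $e_i>K$. By \eqref{eq:e},
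frequent letters are wide. By \eqref{eq:V}, Lemma~\ref{lem:pair} applies to any
two wide letters of which one is frequent.

Call $i$ \emph{parallel} if $m_i\alpha g_i\in\Z$ for some integer $m_i$ with
$1\le m_i<T$. The letter $a$ is frequent and parallel. Let $j$ be wide and not
parallel. Applying Lemma~\ref{lem:pair} to $a$ and $j$, we get an integer $m$ with
$1\le m<T$ such that
\begin{equation}\label{eq:type}
(1-m\alpha)g_j\in\Z,\qquad
\|m\alpha\theta_a+(1-m\alpha)\theta_j\|<V_{aj}\,m\alpha(1-m\alpha).
\end{equation}
This $m$ is unique by Lemma~\ref{lem:det}; we call it the \emph{type} of $j$. By
\eqref{eq:type}, the letter $j$ is $(T/e_j)$-close to $L_m^*$.

\begin{lemma}\label{lem:transfer}
Let $i$ be wide and parallel, and let $j$ be wide, not parallel, and of type $m$.
If one of them is frequent, then $i$ is $(V_{ij}+V_{aj})(1-m\alpha)$-close to
$L_m$.
\end{lemma}

\begin{proof}
Take $s$ and $t$ from Lemma~\ref{lem:pair}. We show that the second alternative
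holds, with $s=m\alpha$.

Suppose that $j$ is frequent. Then $r=(1-m\alpha)g_j$ and $n=tg_j$ are positive
integers less than $G$, and $rt=n(1-m\alpha)$. In the two alternatives, $rs$ equals
$n-nm\alpha$ or $(r-n)+nm\alpha$. Apply Lemma~\ref{lem:det} to the letter $i$ and
the numbers $m_i\alpha$ and $rs$. The determinant is $m_in$ or $m_i(r-n)$. Its
absolute value is less than $kG<e_i$, so it vanishes. Hence the second alternative
holds and $n=r$, so $s=m\alpha$.

Suppose that $i$ is frequent. Then $r=m_i\alpha g_i$ and $\mu=m_isg_i$ are positive
integers with $r<G$, $\mu<kG$, and $rs=\mu\alpha$. Now $rt$ equals $\mu\alpha$ or
$r-\mu\alpha$. Apply Lemma~\ref{lem:det} to the letter $j$ and the numbers $rt$ and
$1-m\alpha$. The determinant is $\mu$ or $rm-\mu$, and again it vanishes. Hence the
second alternative holds and $s=m\alpha$.

Combining the inequality of Lemma~\ref{lem:pair} with \eqref{eq:type}, we get
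$\|s(\theta_i-\theta_a)\|<(V_{ij}+V_{aj})st$. Since $sg_i\in\Z$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:align}]
Since $P>1$, we have $M\alpha\ne1$ for every integer $M$. There are two cases.

\bigskip
\noindent Case~1: some frequent letter $b$ is not parallel. Let $M$ be its type,
so that $\lambda<1$. If $i$ is wide and parallel, then
$V_{ib}+V_{ab}\le kG/e_i+kG/Q\le W/e_i$, and Lemma~\ref{lem:transfer} shows that
$i$ is $(W/e_i)$-close to $L_M$.

It remains to show that every wide letter $j\ne b$ that is not parallel has type
$M$. Let $m$ be its type, and take $s,t$ from Lemma~\ref{lem:pair}, with
$sg_j\in\Z$ and $tg_b\in\Z$. Then $r=(1-M\alpha)g_b$ and $n=tg_b$ are positive
integers less than $G$, and $rs$ equals $n-nM\alpha$ or $(r-n)+nM\alpha$. Apply
Lemma~\ref{lem:det} to the letter $j$ and the numbers $rs$ and $1-m\alpha$. The
determinant is $n(m-M)$ or $nM+m(r-n)$. Its absolute value is less than $2kG<e_j$,
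so it vanishes. In the second alternative this gives $r-n<0$ and
$rs=(r-n)(1-m\alpha)<0$, which is false. So $m=M$.

\bigskip
\noindent Case~2: every frequent letter is parallel. Suppose first that some wide
letter $j$ is not parallel. Let $m$ be its type, and put $\tau=1-m\alpha$. By
Lemma~\ref{lem:transfer}, each frequent letter $i$ is $(\tau/2)$-close to $L_m$. So
all but a proportion $\tau/2+1/d_i$ of $B_i$ lies in $\fl{L_m}$, a set of density
$1-\tau$. The letters that are not frequent have total frequency at most $k/G$, and
$\sum_i 1/(g_id_i)=\sum_i1/q_i\le k/P$. Therefore
\[
1-\tau\ge 1-\frac kG-\frac\tau2-\frac kP,
\qquad\text{and so}\qquad \tau\le\frac1{40k}.
\]
It follows that $0<T-m=\tau T\le1/40$, so $m=\fl T$. We are thus in one of the
following situations.

\medskip
\noindent Subcase~2a: there are wide letters that are not parallel, and they all
have type $M=\fl T$. We put $\lambda=M\alpha$ and $\tau=1-\lambda$; then
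$\tau T\le1/40$.

\medskip
\noindent Subcase~2b: all wide letters are parallel. We put $\tau=0$, and we define
$M$ later.

\medskip
In either subcase only the parallel letters remain to be aligned. Let $F$ be the set
of residues modulo $Q$ of the positions of the letters that are not parallel,
omitting in Subcase~2a the positions in $\fl{L_M^*}$. A letter that is not wide
contributes at most $K$ residues. By \eqref{eq:move}, a wide one contributes at most
$2T$. Hence $|F|\le H$.

\medskip
\noindent\emph{Claim. Let $i$ be parallel, let $z_0\in Z_i$, and let $D$ be the
number of phases of the progression $X=Z_i\cap(z_0+T\Z)$. Then $D\ge e_i/k$.
Suppose that $0<h\le T$ and that $z_0+h$ or $z_0-h$ belongs to $Z_a$. Then there is
an integer $l$ with}
\begin{equation}\label{eq:claim}
l-7H/D\le h\qquad\text{and}\qquad(1-\tau)h\le l+7H/D .
\end{equation}

The step of $X$ is $m'g_i$ for some positive integer $m'\le m_i<k$. Two points of
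$X$ have the same phase if and only if they are congruent modulo $Q$, because
$T\Z\cap\Z=Q\Z$. So $D\ge e_i/k$.

We treat $z_0+h\in Z_a$; the other case is its mirror image. A bar denotes the mean
over $z\in X$. Let $N(z)$ be the number of points of $\bigcup_jZ_j$ in $(z,z+h]$.
These are the points in the cells $\fl z+1,\dots,\fl{z+h}$. So
$N(z)=\fl{z+h}-\fl z$, which is at most $k$ and is constant on each of two
complementary arcs of phases. By \eqref{eq:arc}, $|\overline N-h|\le1/D$. Write
$N=N_1+N_2$, where $N_1$ counts the points of parallel letters. We show that $N_1$
is nearly independent of the phase, and that $N_2$ is nearly zero outside a short
arc.

If $j$ is parallel, then $Z_j+T\Z$ has fewer than $k$ points $z_0+o$ with
$0<o\le h$. For each of them, the set $\{z\in X:z+o\in Z_j\}$ is empty or a
progression. So $N_1$ is a sum of at most $k^2$ indicator functions of progressions
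$Y\subseteq X$. If $Y$ has $D_Y$ phases, then its density $\rho_Y$ in $X$ is at most
$D_Y/D$. Let $1_J$ indicate that the phase of $z$ lies in an arc $J$. By
\eqref{eq:arc}, $|\overline{1_Y1_J}-\rho_Y|J|\,|\le\rho_Y/D_Y\le1/D$. Summing over
$Y$ gives
\begin{equation}\label{eq:N1}
\bigl|\,\overline{N_11_J}-\overline{N_1}\,|J|\,\bigr|\le k^2/D .
\end{equation}

Let $N_F(z)$ count the cells among $\fl z+1,\dots,\fl{z+h}$ whose residue lies in
$F$. These ranges of cells are disjoint for different $z\in z_0+T\Z$, and $X$ is
equidistributed among $D$ classes modulo $Q$. So $\overline{N_F}\le H/D$. Let
$N^*(z)$ be the number of points of $L_M^*$ in $(z,z+h]$ in Subcase~2a, and $0$ in
Subcase~2b. A point counted by $N_2$ is not $z+h$, so its cell lies strictly between
$\fl z$ and $\fl{z+h}$. By the definition of $F$, it follows that
$0\le N_2\le N_F+N^*$. In Subcase~2a the number $\lambda z$ is constant modulo $1$ on
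$X$, so $\tau z+\lambda\theta_a$ differs from $z$ by a constant modulo $1$. Hence
$N^*$ is the indicator function of an arc of phases of length $\tau h\le1/40$. In
both subcases we obtain
\begin{equation}\label{eq:N2}
0\le\overline{N_2}\le\tau h+(H+1)/D .
\end{equation}

The function $N$ is constant on an arc of length at least $1/2$. So there is an arc
$J$ of length $1/5$ on which $N^*=0$ and $N$ equals a fixed integer $l\le k$. Then
$l\,\overline{1_J}=\overline{N_11_J}+\overline{N_21_J}$, and the last term lies
between $0$ and $H/D$. By \eqref{eq:arc} and \eqref{eq:N1},
\[
|\overline{N_1}-l|\le5(k+k^2+H)/D .
\]
Combine this with \eqref{eq:N2} and $|\overline{N_1}+\overline{N_2}-h|\le1/D$. Since
$5k+5k^2+2\le H$, we get \eqref{eq:claim}. This proves the claim.

\medskip
Let $i\ne a$ be parallel with $e_i>4W$, and put $\eta=7kH/e_i=W/(4e_i)<1/16$. Let
$z_0\in Z_i$. Let $h$ and $h'=T-h$ be the distances from $z_0$ to the next and to the
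previous point of $Z_a$. Let $l$ and $l'$ be the corresponding integers from the
claim, whose error term is at most $\eta$.

In Subcase~2a we have $l+l'\le T+2\eta<M+1$, so $l+l'\le M=\lambda h+\lambda h'$.
Also $\lambda h\le l+\eta$ and $\lambda h'\le l'+\eta$. Hence $|\lambda h-l|\le\eta$.

In Subcase~2b, apply the claim to the letter $a$, with distance $T$ and $D=P$. It
gives an integer $M\ge1$ with $|T-M|\le7H/P$. For $\lambda=M\alpha$ this says that
$|\lambda-1|\le7H/Q\le W/Q$. Moreover, $|\lambda-1|T\le7kH/Q\le\eta$. Since
$|h-l|\le\eta$, we get $|\lambda h-l|\le2\eta$.

In both subcases $\|\lambda(z_0-\theta_a)\|\le2\eta<1/8$ for every $z_0\in Z_i$. So
$\|n\lambda g_i\|<1/4$ for all $n\in\Z$, which forces $\lambda g_i\in\Z$. Since
$\lambda\ge1/2$, the letter $i$ is $4\eta$-close to $L_M$, and $4\eta=W/e_i$.
\end{proof}

\section{Establishing the structure theorem}

Proposition~\ref{prop:align} will give us residue classes that cover a progression
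exactly, apart from a few defects. The next lemma shows that a defect is possible
only if the period has few and small prime factors. We can then isolate all the
defects with few new letters.

For a product of primes $n=p_1\cdots p_s$, put $f(n)=\sum_t(p_t-1)$. Then
$f(mn)=f(m)+f(n)$ and $f(n)<n$. Zn\'am \cite{Zna69} showed that every gap $r$ of a
constant gap word over $k$ letters satisfies $f(r)<k$. The proof of (i) below adapts
the usual argument for that bound.

\begin{lemma}\label{lem:defect}
Let $S\subseteq\Z$ be a union of at most $\sigma$ residue classes modulo $n$. Let
$\mathcal C$ be a family of at most $k$ residue classes, to arbitrary moduli, none of
them contained in $S$. Suppose that every integer outside $S$ lies in exactly one
member of $\mathcal C$, but that $\mathcal C$ is not a partition of $\Z$. Then:
\begin{enumerate}
\item[(i)] $f(n)\le\sigma+2k$;
\item[(ii)] $\Z\setminus S$ is a disjoint union of at most $1+\sigma(\sigma+2k)$
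residue classes;
\item[(iii)] if $\mathcal C$ is not empty, then one of its members meets at most
$k\sigma$ classes modulo $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_i$ be the members of $\mathcal C$ and $r_i$ their moduli. Let $N$ be a common
multiple of $n$ and the $r_i$, and let $v_p$ denote the $p$-adic valuation.

(i) Let $y\in\Z$ and $d\mid N$. For each prime $p$, each $\nu$ with $0\le\nu<v_p(d)$,
and each $b$ with $1\le b<p$, choose an integer that is congruent to $y+bp^\nu$ modulo
$p^{v_p(N)}$ and to $y$ modulo $N/p^{v_p(N)}$. We call these $f(d)$ integers the
\emph{$d$-neighbours} of $y$. None of them is congruent to $y$ modulo $d$.

A class with modulus $r\mid N$ that contains two neighbours also contains $y$. Indeed,
let the neighbours come from $(p,\nu,b)$ and $(p',\nu',b')$, with $\nu\le\nu'$ if
$p=p'$. Their difference has $p$-adic valuation $\nu$. So $v_p(r)\le\nu$, and the first
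neighbour is congruent to $y$ modulo $r$. In particular, the $d$-neighbours are pairwise
incongruent modulo $d$.

Suppose that some $y$ lies in no $C_i$. At most $\sigma$ of its $n$-neighbours lie in
$S$. Each of the others lies in some $C_i$, and no $C_i$ contains two of them. So
$f(n)\le\sigma+k$.

Otherwise $\mathcal C$ covers $\Z$, and two of its members, say $C_1$ and $C_2$,
intersect. Their intersection is a class modulo $r=\operatorname{lcm}(r_1,r_2)$
contained in $S$. So $n/\gcd(n,r)\le\sigma$, and $f(n)\le\sigma+f(r_1)+f(r_2)$. Take
$y\in C_1\setminus S$. Its $r_1$-neighbours lie in members of $\mathcal C$ other than
$C_1$. These do not contain $y$, so each contains at most one neighbour. Thus
$f(r_1)\le k$, and likewise $f(r_2)\le k$.

(ii) Write $n=p_1\cdots p_s$ and start with the single class $\Z$. At step $t$, split
each current class that meets $S$ into $p_t$ classes modulo $p_1\cdots p_t$. At most
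$\sigma$ classes are split at each step. We end with at most $1+\sigma f(n)$ classes,
each contained in $S$ or disjoint from it.

(iii) The function $\psi=\sum_i1_{C_i}-1$ is nonzero and vanishes outside $S$. Its
Fourier frequencies lie in $\bigcup_i r_i^{-1}\Z/\Z$. Let $\xi$ be a frequency with
nonzero coefficient. Let $\psi_0(m)$ be the mean of
$\psi(m')\exp(-2\pi\sqrt{-1}\,\xi m')$ over all $m'\equiv m\pmod n$. This is a function
on $\Z/n\Z$ that is supported on at most $\sigma$ points. Its Fourier coefficients are
those of $\psi$ on the coset $\xi+n^{-1}\Z$. So $\psi_0\neq0$, and $\psi_0$ has at most
$\sum_i\gcd(n,r_i)$ nonzero coefficients. For a nonzero function on $\Z/n\Z$, the size
of the support times the number of nonzero Fourier coefficients is at least $n$
\cite{DS89}. Hence $n/\gcd(n,r_i)\le k\sigma$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge2$, and we keep the notation of Section~\ref{sec:align}. If
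$Q\le R$, cut each $B_i$ according to the residue modulo $Q$. This gives at most $kR$
residue classes, so the refinement is a constant gap word and (b) holds.

Suppose that $Q>R$. Take $M$ and $\lambda$ from Proposition~\ref{prop:align}, put
$L=L_M$, and define $c$ by \eqref{eq:c} with $\theta=\theta_a$. If $\lambda>1$, put
$L^*=\emptyset$. For each letter with $e_i>4W$, choose $\gamma_i$ with
$|\gamma_i|\le W/e_i<1/4$ such that $Y_i=Z_i+\gamma_i$ lies in $L$ or in $L^*$. We take
$\gamma_a=0$.

Let $E$ be the union of the residue classes modulo $Q$ that contain one of the following:
\begin{itemize}
\item a position of a letter with $e_i\le4W$;
\item one of the cells $\fl z$ and $\fl{z+\gamma_i}$, where $e_i>4W$, $z\in Z_i$, and
these two cells differ;
\item a cell containing two points of $L$.
\end{itemize}
By \eqref{eq:move}, each letter other than $a$ contributes at most $4W$ classes. The
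third item occurs only if $\lambda>1$, and then it contributes $(\lambda-1)Q\le W$
classes. So $E$ consists of at most $4kW\le R$ classes. By construction, if $n\notin E$,
then
\begin{equation}\label{eq:star}
\begin{gathered}
\text{cell $n$ contains exactly one point of $L\cup L^*$,}\\
\text{and this point lies in $Y_i$ if and only if $i=x_n$.}
\end{gathered}
\end{equation}

Call a letter \emph{ordinary} if it occurs outside $E$. Call $L$ \emph{exact} if it is
partitioned by the sets $Y_i\subseteq L$ with $i$ ordinary, and define exactness of
$L^*$ in the same way. We now cut the letters into pieces.

\medskip
\noindent\emph{Uncut letters.} If $i$ is ordinary and $Y_i$ lies in an exact
progression, we leave $i$ as it is.

\medskip
\noindent\emph{Regular pieces.} Suppose that $L$ is not exact, and identify its points
with their indices. Translation by $Q$ adds the integer $\lambda Q$ to the index. Since
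$\lambda<2$, the points with cell in $E$ form a union $S$ of at most $2R$ classes modulo
$\lambda Q$. By \eqref{eq:star}, Lemma~\ref{lem:defect} applies to the sets
$Y_i\subseteq L$ with $i$ ordinary. So $L\setminus S$ is a disjoint union of at most
$A=1+2R(2R+2k)$ progressions $C$. The nonempty sets $(Y_i\cap C)-\gamma_i$ are
subprogressions of $Z_i$, and their sets of cells partition $B_i\setminus E$. These sets
of cells are the regular pieces. We do the same for $L^*$ if $\lambda<1$ and $L^*$ is not
exact.

\medskip
\noindent\emph{Exceptional pieces.} For each letter $i$ that is being cut, each letter
$j$, and each class $r+Q\Z\subseteq E$, take the set
\[
\{n\in r+Q\Z:\ x_{n-1}=j,\ x_n=i\},
\]
if it is not empty. It is a residue class whose modulus is a multiple of
$\operatorname{lcm}(q_i,Q)$, and it is the set of cells of a subprogression of $Z_i$.

\medskip
Giving each piece its own letter yields a refinement $x'$. Even with $R$ further letters,
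the size of its alphabet is at most
\[
k+kA+k^2R+R\le5kR^2\le(6k)^{13}.
\]

\bigskip
\noindent Case~1: $\lambda>1$. The sets $Y_i$ have total density at most $1$, so $L$ is
not exact and every letter is cut. The function $c$ is strictly increasing. Put
$y_{c(n)+1}=x'_n$. The indices not of the form $c(n)+1$ make up $(\lambda-1)Q\le R$
classes modulo $\lambda Q$; we fill each of them with a new letter.

The map $n\mapsto c(n)+1$ sends each regular piece onto a residue class, because $c(n)+1$
is the index of the point of $L$ in cell $n$. It also sends each exceptional piece onto a
residue class, because $c(n+Q)=c(n)+\lambda Q$. So $y$ is a constant gap word, and $x'$
is a Fraenkel word obtained from it. Thus (b) holds.

\bigskip
\noindent Case~2: $\lambda<1$. We define a set $U\subset\Z$ as follows. If $L$ is exact,
let $U$ be the union of the $B_i$ with $i$ ordinary and $Y_i\subseteq L$. If $L^*$ is
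exact, define $\Z\setminus U$ in the same way from $L^*$. If both are exact, these
definitions agree, because the ordinary letters then have total frequency $1$. If neither
is exact, let $U=\fl L$. By \eqref{eq:star}, $U$ agrees with $\fl L$ outside $E$. Each
letter of $x'$ occurs only inside $U$ or only outside $U$.

We claim that there is a function $c_U:\Z\to\Z$ with $c_U(n+1)-c_U(n)=1_U(n)$ and with
the following properties.
\begin{enumerate}
\item[(1)] The difference $c_U-c$ vanishes outside $E$ and is constant on each exceptional
piece.
\item[(2)] If $i$ is uncut, $z\in Z_i$, and $n=\fl z$, then the index of $z+\gamma_i$ is
$c_U(n)+1$ when $Y_i\subseteq L$, and $n-c_U(n)$ when $Y_i\subseteq L^*$.
\end{enumerate}
If neither progression is exact, take $c_U=c$. Suppose that $L$ is exact. Then
$z\mapsto z+\gamma_i$ is a bijection onto $L$ from the set of points of $\bigcup_iZ_i$
with cell in $U$. It is increasing, since it moves each point by less than $1/4$ and $L$
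has step greater than $1$. Let $c_U(n)$ be the index of the image of the last such point
before $n$. This gives (2) for $L$. The difference $c_U(n)-c(n)$ is the number of points
moved upward across $n$ minus the number moved downward across $n$. Only the points in
cells $n-1$ and $n$ can cross $n$. Whether they do is determined by $x_{n-1}$, $x_n$, and
$n\bmod Q$, and if one of them does, then $n\in E$. This gives (1).

If $L^*$ is exact, the same argument applies with $n-1-c(n)$ and $n-1-c_U(n)$ in place of
$c(n)$ and $c_U(n)$. If both are exact, the two resulting functions have the same
increments and agree outside $E\neq\Z$, so they are equal. This proves the claim.

Put $y_{c_U(n)+1}=x'_n$ for $n\in U$, and $y'_{n-c_U(n)}=x'_n$ for $n\notin U$. The
positions of each letter in $y$ or $y'$ form a residue class. For uncut letters this
follows from (2). For regular pieces it follows from (1) and their construction. For
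exceptional pieces it follows from (1) and $c(n+Q)=c(n)+\lambda Q$. So $x'$ is a shuffle
of the constant gap words $y$ and $y'$. Shuffling the same two words with $\fl L$ and $c$
in place of $U$ and $c_U$ gives a Hubert word that agrees with $x'$ outside $E$. Thus (a)
holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \eqref{eq:e}, we have $Q\ge e_i\ge d_i>2kR$ for every letter $i$. So, in the previous
proof, $Q>R$ and every letter is ordinary. Each $Y_i$ has $e_i>2kR$ points modulo $Q$.
Since $Y_a\subseteq L$, Lemma~\ref{lem:defect}(iii) with $\sigma=2R$ shows that $L$ is
exact. The letters with $Y_i\subseteq L$ therefore have total frequency $\lambda$. As
$\lambda\ne1$, we have $\lambda<1$, and some $Y_j$ lies in $L^*$. By the same lemma,
$L^*$ is exact. So no letter is cut.
\end{proof}

\section{Examples}

In this section we show that three features of the theorems cannot be removed. The first
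is alternative (b) of Theorem~\ref{thm:main}. Let $F_1=1$ and $F_k=F_{k-1}\,k\,F_{k-1}$.
The word $F_k^\omega$ is balanced, with letter frequencies $2^i/(2^k-1)$ for $0\le i<k$.

\begin{proposition}
If a refinement of $F_k^\omega$ over $\ell$ letters is a shuffle of two constant gap
words, then $\ell^5\ge2^{k-3}$.
\end{proposition}

\begin{proof}
We may assume that $\ell\le2^{k-2}$. Call $2^k-1$ times the frequency of a letter its
\emph{weight}. The two constant gap words have total weights $Q_1$ and $Q_2$, with
$Q_1+Q_2=2^k-1$. Each total is an integer multiple of the weight of every letter of its
word.

The letter of weight $2^{k-1}$ has a piece of weight $2^{k-1}/n$ with $n\le\ell$, say in
the first word. So $Q_1=m2^{k-1}/n$ with $m<2n$, and
$Q_2\ge2^{k-1}/\ell-1\ge2^{k-2}/\ell$. The second word therefore has a letter of weight
$2^i/n'\ge2^{k-2}/\ell^2$, where $i<k$, and hence $n'\le2\ell^2$. Write $Q_2=m'2^i/n'$.
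Then $nn'(2^k-1)=mn'2^{k-1}+m'n2^i$, so $2^i$ divides $nn'$. Thus
$2^{k-2}/\ell^2\le2^i\le nn'\le2\ell^3$.
\end{proof}

For the other two examples we need a construction. Let $0<p<q$ be coprime, let $u$ be the
inverse of $p$ modulo $q$, and put $A_p(b)=\{b,b+u,\dots,b+(p-1)u\}\subset\Z/q\Z$. Regarded
as subsets of $\Z$, these are exactly the Beatty sets with step $q/p$. Their generating
functions appear in \cite{GO05,Sim04}.

\begin{lemma}\label{lem:walk}
Let $p,p',N,N'$ be positive integers such that $q=Np+N'p'$ is coprime to $pp'$. Let $u$ and
$u'$ be the inverses of $p$ and $p'$ modulo $q$. Take a walk in $\Z/q\Z$ with $N$ steps
$u'$ and $N'$ steps $u$, in any order. To each step $u'$ starting at $b$ attach $A_p(b)$,
and to each step $u$ starting at $b$ attach $A_{p'}(b)$. These $N+N'$ sets partition
$\Z/q\Z$.
\end{lemma}

\begin{proof}
The walk is closed, since $pp'(Nu'+N'u)\equiv Np+N'p'\equiv0\pmod q$. Let $\zeta\ne1$ be a
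$q$-th root of unity. For a step from $b$ to $b'$, of either kind, the sum of $\zeta^n$
over the attached set is
\[
\frac{(1-\zeta)(\zeta^b-\zeta^{b'})}{(1-\zeta^u)(1-\zeta^{u'})}.
\]
These numbers add up to $0$. So the sum of the indicator functions of the sets is constant,
and counting elements shows that the constant is $1$.
\end{proof}

We use this to show that the exceptional classes in alternative (a) are needed.

\begin{proposition}\label{prop:five}
For every $\ell$ there is a periodic balanced word over $5$ letters, none of whose
refinements over at most $\ell$ letters is a Hubert word or a Fraenkel word obtained from a
constant gap word over at most $\ell$ letters.
\end{proposition}

\begin{proof}
Let $p,p'>3$ be distinct primes and $q=2p+3p'$. Apply Lemma~\ref{lem:walk} to the walk from
$0$ with steps $u',u',u,u,u$. The two letters of frequency $p/q$ occupy
$U=A_p(0)\cup A_p(u')$. Multiplication by the unit $2p$ takes $U$ to
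\[
\{0,2,\dots,2p-2\}\cup\{-3,-1,\dots,2p-5\},
\]
which is not an interval modulo $q$. So $U$ is not a Beatty set.

By Zn\'am's bound, the gaps of constant gap words over at most $\ell$ letters are bounded.
Suppose that, in a refinement of either kind, pieces of letters of both frequencies belong
to the same constant gap word. Comparing their frequencies shows that $p/p'$ lies in a
finite set depending only on $\ell$. Choose $p/p'$ outside this set. Then the refinement is
not such a Fraenkel word. If it were a Hubert word, one of its two constant gap words would
occupy exactly $U$, which is impossible.
\end{proof}

These words have arbitrarily long periods. So in the conjecture of \cite{BCDJL19} quoted in
the introduction, the Graham--Hubert form must be understood to include all balanced
shuffles, or to refer only to the frequencies. Finally, the threshold in
Theorem~\ref{thm:gap} must grow as a power of $k$.

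\begin{proposition}\label{prop:lower}
Let $p\ge3$ be odd and $k=p^2+3p+2$. There is a periodic balanced word over $k$ letters that
is not a shuffle of two constant gap words, and in which every letter has gap period at
least $p>\sqrt k-2$.
\end{proposition}

\begin{proof}
Put $p'=p+1$, $p''=p+2$, $N=p'+p''$, and $N'=pp'+1$. Then $q=Np+N'p'=p(p'')^2+p'$, and the
numbers $p,p',p'',q$ are pairwise coprime. In Lemma~\ref{lem:walk}, let the walk start at
$0$ with $p''$ steps $u'$, separated by blocks of $p$ steps $u$. These steps $u'$ start at
the points $-jw$, $0\le j<p''$, where $w=-(u'+1)$. We have $pp''w\equiv1\pmod q$, so
$u=p''w$. The union of the $p''$ sets attached to these steps is therefore
$\{b+tw:0\le t<pp''\}$, where $b=-(p''-1)w$. This is also the disjoint union of the $p$ sets
$A_{p''}(b+tw)$, $0\le t<p$, and we use these instead.

In each period of length $q$, the resulting word has $p'$ letters that occur $p$ times, $N'$
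letters that occur $p'$ times, and $p$ letters that occur $p''$ times. So it has $k$ letters,
with gap periods $p$, $p'$, and $p''$.

In a shuffle, the number of occurrences per period of each letter divides the total for its
constant gap word. None of $p,p',p''$ divides $q$. So each of the three groups of letters
lies in one of the two words, and one word consists of exactly two groups. This requires
$p\mid p'N'$, or $p''\mid pp'$, or $p'\mid pp''$, and all three are false.
\end{proof}

\section{Future work}

We have not tried to optimize the exponents. By Theorem~\ref{thm:gap} and
Proposition~\ref{prop:lower}, the gap period that forces a shuffle has order between
$k^{1/2}$ and $k^7$, and it would be interesting to find the correct exponent.
Theorem~\ref{thm:main} is not a list of the balanced words: it does not say which letters of
a shuffle or a Fraenkel word can be merged without losing balance. For this reason it does
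not imply the theorem of Tan and Zhang, or the exact bound $2^k-1$ conjectured in
\cite{BCDJL19}. Another open problem is to prove an analogue for finite balanced words,
which are the objects examined in backtracking searches for critical exponents.

\end{document}
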